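\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\xP}{x_{\mathbb P}}
\newcommand{\qh}{\hat q}
\newcommand{\e}{\mathrm{e}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\pd}{\partial}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE\bf Target mass and finite $t$ corrections to\\[2mm]
diffractive scattering in terms of\\[3mm]
diffractive parton densities}
\end{center}

\begin{abstract}
\noindent
The twist--2 target mass and finite $t$ corrections to deep--inelastic diffractive
scattering have so far been given as integrals over unknown two--particle
distributions. We show that the ordinary diffractive parton densities fix them
uniquely, for all 18 structure functions, to all orders in $1/Q$ and at any order in
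$\alpha_s$. For $Q^2>2|t|$ and densities analytic in $\xP$, which includes the Regge
form, the hadronic tensor is obtained as an explicit twofold integral. It vanishes
below the physical threshold. An exact inversion formula returns the uncorrected
$F_2^D$, $F_L^D$ and $g_1^D$ from the twist--2 tensor at a single value of $Q^2$. The
four unpolarized structure functions obey two exact differential relations if
linearly polarized gluons do not contribute, and one relation in general. The five
double--spin structure functions obey three. The leading corrections are of order
$\beta p_T/Q$ and $\beta^2t/Q^2$ and persist for $\xP\to0$.
\end{abstract}

\section{Introduction}

In a sizable fraction of the deep--inelastic events recorded at HERA the proton
stays intact and is separated from the other hadrons by a rapidity gap \cite{HERA}.
At leading power the cross section factorizes into the inclusive Wilson coefficients
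and diffractive parton densities, or fracture functions \cite{FACT}, cf.\ also
\cite{BR}. These densities have been fitted to the data \cite{H1}. At moderate $Q^2$
the nucleon mass $M$ and the momentum transfer $t$ cause power corrections already at
twist 2. In inclusive scattering the corresponding corrections need no new
non--perturbative input. They are computed from the parton densities
\cite{GP,POL,Detmold}, or removed from the data by taking Nachtmann moments
\cite{Nachtmann}.

The diffractive case was worked out in lowest order in $\alpha_s$ by Bl\"umlein,
Geyer and Robaschik \cite{BGR06}. They wrote the structure functions as integrals of
two--particle distributions over an unobserved variable $\zeta$, and found
Wandzura--Wilczek relations \cite{WW} for the individual terms of their
parameterization. They concluded that the $\zeta$--integral cannot be unfolded, that
the description by diffractive parton densities is lost at finite $M^2$ and $t$, and
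that the four unpolarized structure functions are unrelated. The sequel \cite{BGR09}
expands the same representation and estimates that all corrections carry a factor $x$
or $\xP$. More recently Chen, Ma and Tong computed the ten leading--power structure
functions of the target fragmentation region at one loop \cite{CMT24}. They expressed
the other eight, at order $1/Q$ and at tree level, through eight new twist--3 fracture
functions \cite{CMT23}; see also \cite{HT}. The azimuthal structure functions of
diffraction have been studied in pomeron models \cite{GS,ANDL} and by Regge
factorization \cite{LSS}. To our knowledge, the twist--2 power corrections have not
been expressed through the leading--power densities.

In the present paper we obtain such an expression and show that the three
obstructions found in \cite{BGR06} can be removed. Twist 2 has the same meaning as in
that paper, namely the contribution of the traceless operators. Dynamical higher
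twist contributions have to be added to our results and are not discussed. We allow
for Wilson coefficients of any order, and include the gluon helicity--flip operators
\cite{JM}, which contribute at $O(\alpha_s)$ even for an unpolarized nucleon
\cite{CMT24}.

The method is to regard the hadronic tensor as a function of $y=2q/Q^2$.
Tracelessness then becomes a set of massless wave equations in $y$, and the Bjorken
limit supplies their data on the light cone $y^2=0$. Two known ideas enter. One is
the equivalence of twist--2 mass corrections with scattering off on--shell partons
\cite{EFP}. The other is the Kirchhoff--d'Adh\'emar integral in the form given by
Penrose \cite{Penrose}, which solves the wave equations inside a light cone. We need
the solution outside the cone, where the problem is of the ill--posed type
considered in \cite{IK}. In deeply virtual Compton scattering the analogous reduction
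of kinematic corrections to leading--twist distributions is known \cite{DVCS}.

The plan of the paper is the following. Section~2 sets up the wave equations, proves
uniqueness and constructs the solution. The symmetric and the antisymmetric part of
the hadronic tensor are given in Sections~3 and~4. In Section~5 we derive the
relations between the structure functions and the inversion formula. We conclude in
Section~6.

\section{Basic Formalism}

We consider $\gamma^*(q)+N(p_1,S)\to N(p_2)+X$ with massless quarks, and put
$\Delta=p_1-p_2$, $p_+=p_1+p_2$, $t=\Delta^2<0$, $Q^2=-q^2$ and
\begin{equation}
x=\frac{Q^2}{2qp_1},\qquad \beta=\frac{Q^2}{2q\Delta},\qquad \xP=\frac{x}{\beta},
\qquad M_X^2=(q+\Delta)^2 .
\end{equation}
The vectors $p_1,p_2,S$ are held fixed, and the variable is
\begin{equation}
y=\frac{2q}{Q^2},\qquad y^2=-\frac4{Q^2},\qquad yp_1=\frac1x,\qquad
y\Delta=\frac1\beta .
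\end{equation}
We write $\pd_\mu=\pd/\pd y^\mu$, $E=y^\mu\pd_\mu$, $\qh=q/Q$,
$g^\T_{\mu\nu}=g_{\mu\nu}+\qh_\mu\qh_\nu$ and $a^\T_\mu=g^\T_{\mu\nu}a^\nu$. The
covariant derivative on the hyperboloid $\qh^2=-1$ is denoted by $\nabla_\mu$. It acts
at fixed $Q^2$, and on scalars $\nabla_\mu=(2/Q)\,\pd^\T_\mu$.

Since $q+\Delta$ is a physical momentum, the part of $q$ orthogonal to $\Delta$ is
future timelike. Let $m$ be its unit vector, $m^2=1$, $m\Delta=0$. Then
\begin{gather}
y=\omega_+n_++\omega_-n_-,\qquad n_\pm=\frac{\Delta}{t}\pm\frac{m}{\sqrt{-t}},\qquad
n_\pm^2=0,\qquad n_\pm\Delta=1, \label{coord}\\
\omega_\pm=\frac{1\pm r}{2\beta},\qquad r=\sqrt{1+\frac{4\beta^2t}{Q^2}},\qquad
\omega_+\omega_-=\frac{t\,y^2}{4}=\frac{|t|}{Q^2}.
\end{gather}
Thus $\xi=1/\omega_+$ is the Nachtmann variable of a target with squared mass $t$.
The variable $\xP$ is contained in $m$,
\begin{equation}
c\equiv\frac{mp_+}{\sqrt{p_+^2}}
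=\frac1r\Big(\frac2{\xP}-1\Big)\sqrt{\frac{-t}{4M^2-t}}\;\ge 1 . \label{cdef}
\end{equation}
From $M_X^2=Q^2(\omega_+-1)(1-\omega_-)$ the physical region is
$\omega_+\ge1\ge\omega_->0$. For $Q^2>2|t|$, which we assume throughout, all physical
points lie in the domain
\begin{equation}
{\cal G}:\qquad 0\le\omega_-<\tfrac12<\omega_+,\qquad m\ \text{arbitrary}.
\end{equation}
The threshold is $\omega_+=1$, and the Bjorken limit is the light cone $\omega_-=0$.
As a basis orthogonal to $q$ we use
\begin{equation}
e_0=\frac Q2(\omega_+n_+-\omega_-n_-),\qquad e_\pm=e_1\pm ie_2 ,
\end{equation}
where $e_0^2=1$, and $e_{1},e_2$ are orthonormal, spacelike and orthogonal to
$\Delta$ and $m$.

We now specify the twist--2 tensor. The Wilson coefficients are fixed by scattering
off a parton of momentum $k$, $k^2=0$. There are four forward helicity amplitudes:
transverse, longitudinal, antisymmetric and, for a gluon, helicity--flip. The
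partonic tensor can therefore be written as
\begin{equation}
W_{\mu\nu}=-g^\T_{\mu\nu}A
+\Big(\nabla_\mu\nabla_\nu-\tfrac13g^\T_{\mu\nu}\nabla^2\Big)B
+i\varepsilon_{\mu\nu\alpha\beta}\,\qh^\alpha\nabla^\beta C
+y^\alpha y^\beta D_{\mu\alpha\nu\beta}. \label{W}
\end{equation}
Here $A,B,C$ are functions of $ky$. The field $D$ is a function of $ky$ times
$(k\wedge\epsilon)_{\mu\alpha}(k\wedge\epsilon)_{\nu\beta}$, plus the complex
conjugate, with $\epsilon$ a circular polarization vector of the gluon. It has the
symmetries of a Weyl tensor and is traceless. Because $k^2=k\epsilon=0$,
\begin{equation}
\Box A=\Box B=\Box C=0,\qquad \pd^\mu D_{\mu\alpha\nu\beta}=0,\qquad
\Box D_{\mu\alpha\nu\beta}=0 . \label{wave}
\end{equation}
As in the inclusive case, the scale in the logarithms and in $\alpha_s$ is a
parameter. It is not differentiated, and it is set to the physical $Q^2$ at the end.

Each twist--2 operator is an irreducible Lorentz tensor. Its matrix element in any
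state is thus a linear combination of its partonic matrix elements. For example, the
tensors $k^{\mu_1}\cdots k^{\mu_N}$ with $k^2=0$ span all symmetric traceless
tensors. Since (\ref{W}) and (\ref{wave}) are linear, they express the restriction to
twist 2 independently of the state. In lowest order this restriction is the harmonic
extension applied to the diffractive matrix elements in \cite{BGR06}. Accordingly,
\emph{by the twist--2 hadronic tensor we mean a tensor of the form (\ref{W}) whose
fields are smooth on ${\cal G}$, obey (\ref{wave}), and vanish below threshold,
$\omega_+\le1$.} This is the only physical input of the paper. No parameterization of
the matrix elements is used.

On the light cone we have $y=\omega n_+$ with $\omega=1/\beta$, and
$E=-\beta\,\pd/\pd\beta$ at fixed $\xP$ and $t$. On functions vanishing for
$\omega\le1$ each operator $E+k$ has the unique inverse
\begin{equation}
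\frac1{E+k}\,f(\omega,m)=\int_0^1du\,u^{k-1}f(u\omega,m)
=\int_\beta^1\frac{d\beta'}{\beta'}\Big(\frac{\beta}{\beta'}\Big)^{k}f(1/\beta',m).
\label{inv}
\end{equation}
For $\omega_-\to0$ one has $2e_0/Q\to y$, $2e_{1,2}/Q\to0$ and $e_0\wedge y\to0$. The
components of (\ref{W}) in the basis $e_0,e_1,e_2$ hence tend to those of
\begin{equation}
W^{\rm Bj}_{\mu\nu}=-g^\T_{\mu\nu}U
+\Big(e_{0\mu}e_{0\nu}-\tfrac13g^\T_{\mu\nu}\Big)\Sigma
+i\varepsilon_{\mu\nu\alpha\beta}\,\qh^\alpha e_0^\beta\,G+F^\perp_{\mu\nu},
\end{equation}
where on the cone
\begin{equation}
A=U,\qquad E(E-1)B=\Sigma,\qquad EC=G, \label{data}
\end{equation}
and $F^\perp$ is the part of $y^\alpha y^\beta D_{\mu\alpha\nu\beta}$ in the plane of
$e_1,e_2$. It is traceless. In terms of the leading--power structure functions,
differential in $\xP$ and $t$, the spin--averaged parts are
\begin{equation}
\Sigma=\frac{F_2^D}{2x},\qquad U=\frac{2F_2^D-3F_L^D}{6x},
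\end{equation}
up to a common constant, and $G$ corresponds to $g_1^D$. With the target spin included,
$U$, $\Sigma$ and $G$ contain two scalar functions each and $F^\perp$ contains four.
These are the ten leading--power structure functions of \cite{CMT24}. They are
convolutions of Wilson coefficients with diffractive parton densities. In lowest
order $U=2\Sigma/3$ and $F^\perp=0$.

We show next that $U,\Sigma,G,F^\perp$ determine $W_{\mu\nu}$. Let $H$ be a smooth
solution of $\Box H=0$ on ${\cal G}$ which vanishes for $\omega_+\le1$, and let
$h(\omega,m)$ be its value on the cone. In the coordinates (\ref{coord}) the wave
equation reads
\begin{equation}
\Big[\frac{\pd^2}{\pd\omega_+\pd\omega_-}+\frac{L}{(\omega_+-\omega_-)^2}\Big]\psi=0,
\qquad \psi=(\omega_+-\omega_-)H . \label{psi}
\end{equation}
Here $L$ is the Laplacian of the hyperboloid on which $m$ varies. On functions of $c$
it is $L=\pd_c(c^2-1)\pd_c$. The Taylor coefficients in
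$\psi\sim\sum_k\omega_-^k\psi_k(\omega_+,m)$ follow recursively,
\begin{equation}
\psi_0=\omega h,\qquad
\psi_{k+1}(\omega)=-\sum_{i=0}^k\frac{i+1}{k+1}\int_1^{\omega}
\frac{d\omega'}{\omega'^{\,i+2}}\,L\psi_{k-i}(\omega'). \label{rec}
\end{equation}
So $h$ fixes every order in $1/Q^2$.

It also fixes $H$ itself. Suppose $h=0$. Then $\psi$, continued by zero to
$\omega_-<0$, solves (\ref{psi}) as a distribution. If $\psi\ne0$ at some point, choose
numbers $b_\pm$ larger than the values of $\omega_\pm$ there, with $b_-<1/2$. Consider
\begin{equation}
f=(b_+-\omega_+)(b_--\omega_-)/c
\end{equation}
on the part of the support of $\psi$ with $\omega_\pm\le b_\pm$. On this set $f\to0$
for $c\to\infty$, so $f$ takes a positive maximum, at a point with $\omega_\pm<b_\pm$.
Near that point $\psi$ vanishes on one side of the level surface of $f$. The surface
is non--characteristic, since
\begin{equation}
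\frac{\pd f}{\pd\omega_+}\frac{\pd f}{\pd\omega_-}
+\frac{|d_mf|^2}{(\omega_+-\omega_-)^2}>0 .
\end{equation}
By Holmgren's theorem \cite{Hormander}, a solution of a linear equation with analytic
coefficients which vanishes on one side of a non--characteristic surface vanishes in a
full neighborhood. This contradicts the point being in the support. Hence $H=0$.

By (\ref{inv}) and (\ref{data}) this settles $A$, $B$ and $C$. For $D$ we have to show
that $F^\perp$ fixes all components on the cone, which is the standard argument of
\cite{Penrose}. Let $\phi_{ABCD}$ be the symmetric spinor of $D$. The divergence
condition in (\ref{wave}) says that $\pd_{FA'}\phi_{ABCD}$ is symmetric in all
unprimed indices. Write $y=\lambda\bar\lambda$, take a constant spinor $\iota$, and let
$\Psi_k$ be $\phi$ contracted with $4-k$ factors $\lambda$ and $k$ factors $\iota$.
The symmetry gives
\begin{equation}
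(E+4-k)\Psi_{k+1}=\iota^A\frac{\pd\Psi_k}{\pd\lambda^A},\qquad k=0,\dots,3,
\end{equation}
with $E$ acting on the argument of $\phi$. The datum $F^\perp$ is equivalent to
$\Psi_0$, and (\ref{inv}) yields the other $\Psi_k$. Each Cartesian component of $D$
solves the wave equation and is then fixed on ${\cal G}$. \emph{The twist--2 tensor
is therefore uniquely determined by its Bjorken limit.}

To sum the series (\ref{rec}) we assume that the data are smooth in $\omega$ and extend
holomorphically in $m$ to the part ${\rm Re}\,c>0$ of the complex quadric $m^2=1$,
$m\Delta=0$. The spin and tensor structures are polynomial in $m$. By (\ref{cdef}) with
$r=1$, the condition holds if their scalar coefficients are holomorphic in the disc
\begin{equation}
|1-\xP|<1 \label{disc}
\end{equation}
at fixed $\beta$ and $t$. This is the case for any sum of Regge terms
$\xP^{1-2\alpha(t)}F(\beta,t)$, as used in \cite{H1}. Evolution and Wilson
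coefficients act at fixed $\xP$ and preserve the property.

For $0\le u\le1$ and $0\le\varphi<2\pi$ define
\begin{equation}
\ell=(2u-1)\,e_0+i\sqrt{u(1-u)}\,\big(\e^{-i\varphi}e_++\e^{i\varphi}e_-\big),
\qquad y'=\frac{\qh+\ell}{Q}. \label{ell}
\end{equation}
Then $\ell^2=1$, $y'^2=0$ and $2yy'=y^2$. We write $y'=\omega'n'$ with
$n'=\Delta/t+m'/\sqrt{-t}$, and find
\begin{gather}
\omega'=u\omega_++(1-u)\omega_-,\qquad
m'=\frac{(1-z_+z_-)\,m+i(z_-e_++z_+e_-)}{1+z_+z_-},\nonumber\\
z_\pm=\sqrt{\frac{(1-u)\omega_-}{u\,\omega_+}}\;\e^{\pm i\varphi},\qquad
\sigma\equiv\frac{z_+z_-}{1+z_+z_-}=\frac{(1-u)\omega_-}{\omega'} . \label{mprime}
\end{gather}
For a function $g$ on the cone, of the class just described and vanishing for
$\omega\le1$, we put
\begin{equation}
\av{g}(y)=\int_0^1du\int_0^{2\pi}\frac{d\varphi}{2\pi}\;g(y') . \label{av}
\end{equation}
Thus $g$ is evaluated at the real value $\beta'=1/\omega'$, with $\xi\le\beta'\le1$,
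and at the complex value $\xP'=\omega'/(y'p_1)$. For $\omega'\ge1$ we have
$\sigma\le\omega_-<1/2$. Since ${\rm Re}\,m'=(1-2\sigma)m$, the point $m'$ stays in the
domain of holomorphy.

The function $\av g$ vanishes for $\omega_+\le1$. It is real for real data, because
$\varphi\to\varphi+\pi$ conjugates $y'$. It is smooth up to $\omega_-=0$, because the
$\varphi$--integral retains only powers of $z_+z_-$. On the cone $m'=m$, so that
\begin{equation}
\av g\big|_{\omega_-=0}=\frac1{E+1}\,g . \label{bv}
\end{equation}

To differentiate $\av g$ we take $m'$ as the integration variable. From
(\ref{mprime}), $|d\sigma/du|=\omega_+\omega_-/\omega'^2$. The form
\[
d\Omega=\frac{d\sigma\wedge d\varphi}{2\pi}
=\frac{i\,dz_+\wedge dz_-}{2\pi(1+z_+z_-)^2}
\]
is the invariant holomorphic area form of the quadric and does not depend on $y$.
Hence
\begin{equation}
\av g=\frac4{t\,y^2}\int_{\Gamma(y)}d\Omega(m')\;\omega'^2g(\omega',m'),\qquad
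\omega'=\frac{y^2}{2n'y}, \label{av2}
\end{equation}
where $\Gamma(y)$ is the disc swept out by $m'$.

Although $\Gamma$ moves with $y$, (\ref{av2}) may be differentiated twice under the
integral at fixed $m'$. Indeed, by Taylor's formula,
\[
g(\omega',m')=\frac16\int_1^\infty d\omega_0\,(\omega'-\omega_0)_+^3\,
\pd_\omega^4g(\omega_0,m'),
\]
it suffices to consider $g=(\omega'-\omega_0)_+^3\gamma(m')$ with $\gamma$
holomorphic. Then $\Gamma$ is bounded by the curve $\omega'=\omega_0$, and the integrand
is a holomorphic two--form on a complex surface, hence closed. By Stokes' theorem the
motion of $\Gamma$ contributes only a boundary term. This term is zero, since the
integrand and its first two $y$--derivatives vanish at $\omega'=\omega_0$. Where the
disc shrinks to a point, the integral vanishes as $(\omega_+-\omega_0)^4$ and joins
zero with two continuous derivatives. The argument is unchanged if the integrand
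contains further factors holomorphic in $m'$.

At fixed $m'$ the integrand of (\ref{av2}) has the form $(y^2)^{-1}f(n'y/y^2)$. This
is the image of the plane wave $f(n'y)$ under the inversion $y\to y/y^2$, which maps
solutions of the wave equation to solutions. So $\Box\av g=0$, and by (\ref{bv}) the
solution with data $h$ is
\begin{equation}
H=\av{(E+1)h}. \label{sol}
\end{equation}
At fixed $m'$ we also have $\ell=Q\omega'n'^{\T}$ and $\qh n'=-1/(Q\omega')$. It follows
that $\nabla_\mu\omega'=\omega'\ell_\mu$ and
$\nabla_\mu\ell_\nu=\ell_\mu\ell_\nu-g^\T_{\mu\nu}$, and therefore
\begin{equation}
\nabla_\mu\av g=\av{\ell_\mu(E+2)g},\qquad
\nabla_\mu\nabla_\nu\av g
=\av{\big[\ell_\mu\ell_\nu(E+3)-g^\T_{\mu\nu}\big](E+2)g}. \label{grad}
\end{equation}
Inside the brackets $E$ always acts on the data alone.

\section{The Symmetric Part of the Hadronic Tensor}

From (\ref{data}) and (\ref{sol}),
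\begin{equation}
A=\av{(E+1)U},\qquad B=\av{\frac{E+1}{E(E-1)}\,\Sigma}. \label{AB}
\end{equation}
It remains to construct $D$. Let $g^\perp=g^\T-\ell\ell$ be the projector orthogonal to
$y$ and $y'$. The null vectors
\begin{equation}
\epsilon'=\frac{e_+-z_+^2e_-+2iz_+m}{1+z_+z_-},\qquad
\epsilon=u\,e_+-(1-u)\,\e^{2i\varphi}e_-+2i\sqrt{u(1-u)}\,\e^{i\varphi}e_0
\end{equation}
satisfy $\epsilon'=\epsilon-(\epsilon\Delta)\,n'$ and $g^\perp\epsilon'=\epsilon$.
The vector $\epsilon'$ is tangent to the quadric at $m'$. We decompose
$(E+3)F^\perp=\gamma\,\epsilon'\epsilon'+(\text{opposite helicity})$, where $\gamma$ is
holomorphic in $z_\pm$, and set
\begin{equation}
D_{\mu\alpha\nu\beta}=\tfrac14\av{Z_{\mu\alpha}Z_{\nu\beta}\,\gamma}+{\rm c.c.},
\qquad Z=Q^2\,(y-y')\wedge\epsilon . \label{D}
\end{equation}
Three properties have to be verified.

First, $D$ obeys (\ref{wave}). These are the massless spin--2 equations, which are
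conformally invariant \cite{Penrose}. If $D(y)$ is a solution, so is
$(y^2)^{-3}D(y/y^2)$ with every index reflected by
$I_{\mu\nu}=g_{\mu\nu}-2y_\mu y_\nu/y^2$. We apply this to the plane wave
$(n'\wedge\epsilon')(n'\wedge\epsilon')f(n'y)$. Since
$n'\wedge\epsilon'=n'\wedge\epsilon$, $In'=-(y-y')/\omega'$ and $I\epsilon=\epsilon$,
its image is $(y^2)^{-1}ZZ$ times an arbitrary function of $\omega'$. This is the form
of the integrand of (\ref{D}) in the representation (\ref{av2}).

Second, $D$ is smooth up to the cone. Inserting (\ref{ell}) gives
\begin{align}
Z={}&-\frac{tu}{\omega_+}\,n_-\wedge e_+
+i\sqrt{u(1-u)}\;Q\e^{i\varphi}\,\big(t\,n_+\wedge n_-+e_+\wedge e_-\big)\nonumber\\
&-(1-u)\,\omega_+\big(Q\e^{i\varphi}\big)^2\,n_+\wedge e_- .
\end{align}
So $ZZ$ is a polynomial in $Q\e^{i\varphi}$, while $z_\pm\propto\e^{\pm i\varphi}/Q$ at
fixed $u$ and $\omega_+$. A term $(Q\e^{i\varphi})^kz_+^az_-^b$ survives the
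$\varphi$--integral only for $b=a+k$. It is then proportional to
$Q^{-2a}\propto\omega_-^a$.

Third, $D$ has the right Bjorken limit. From $y^\alpha Z_{\mu\alpha}=2\epsilon_\mu$ we
get $y^\alpha y^\beta D_{\mu\alpha\nu\beta}=\av{\epsilon_\mu\epsilon_\nu\gamma}+{\rm c.c.}$
For $\omega_-\to0$ the function $\gamma$ no longer depends on $\varphi$, and only the
term $u^2e_+e_+$ of $\epsilon\epsilon$ survives. By (\ref{inv}) the $u$--integral is then
$(E+3)^{-1}$, and the limit is $F^\perp$.

Combining (\ref{W}), (\ref{grad}), (\ref{AB}) and (\ref{D}), we obtain the symmetric
part of the twist--2 tensor to all orders in $1/Q$:
\begin{equation}
\boxed{\;
\begin{aligned}
W_{\{\mu\nu\}}=\Big\langle&-g^\T_{\mu\nu}\,(E+1)\,U
+g^\perp_{\mu\alpha}g^\perp_{\nu\beta}\,(E+3)\,F^{\perp\alpha\beta}\\
&+\Big(\ell_\mu\ell_\nu-\tfrac13g^\T_{\mu\nu}\Big)
\frac{(E+1)(E+2)(E+3)}{E(E-1)}\,\Sigma\,\Big\rangle .
\end{aligned}\;} \label{Wsym}
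\end{equation}
It comprises the four unpolarized and the eight target--spin structure functions.
The operator acting on $\Sigma$ equals $E+7-6/E+24/(E-1)$, so only one derivative of
the data occurs. By approximation, (\ref{Wsym}) therefore extends to data which
behave as $(1-\beta)^a$, $a>0$, at threshold.

For a definite $t$--channel angular momentum $j$ one integration can be done. Let
$h=h_j(\omega)P_j(c)$, with $P_j$ the Legendre function. With a suitable origin of
$\varphi$ we have $c'=(1-2\sigma)c+2i\sqrt{\sigma(1-\sigma)(c^2-1)}\cos\varphi$, and the
addition theorem turns (\ref{sol}) into
\begin{equation}
H=\frac{\beta}{r}\,P_j(c)\int_1^{1/\xi}d\omega'\,
P_j\Big(1-\frac{2\omega_-(\omega_+-\omega')}{\omega'(\omega_+-\omega_-)}\Big)\,
\frac{d}{d\omega'}\big[\omega'h_j(\omega')\big]. \label{leg}
\end{equation}
For a Regge term $h=h_j(\omega)\,\xP^{-j}$, $j=2\alpha(t)$, Laplace's integral for $P_j$
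gives the same formula in the limit $\xP\to0$ at fixed $t$, with $(r\xP)^{-j}$ in place
of $P_j(c)$.

The case $j=0$ provides a check. For $\Sigma=F(\beta)/(2\beta)$, Eqs.~(\ref{AB}) and
(\ref{leg}) give
\[
B=\frac{\beta}{2r\xi^2}\int_\xi^1\frac{dz}{z^2}\,(z-\xi)F(z).
\]
The coefficient of $\Delta^\T_\mu\Delta^\T_\nu/(q\Delta)$ in (\ref{W}) is then
\begin{equation}
2\beta^2\frac{\pd^2(\beta B)}{\pd\beta^2}=\beta^2\frac{\pd^2}{\pd\beta^2}
\bigg[\frac{\beta^2}{r\xi^2}\int_\xi^1\frac{dz}{z^2}\,(z-\xi)F(z)\bigg].
\end{equation}
This is the formula of Georgi and Politzer for $F_2$ \cite{GP}, with $x\to\beta$ and
$M^2\to t$. That substitution is thus exact only for $j=0$, or equivalently $j=-1$,
whereas pomeron exchange has $j\simeq2$.

We now give the first terms in $1/Q$ for an unpolarized nucleon and $F^\perp=0$. They
follow from (\ref{rec}) and need no analyticity. Let
\begin{equation}
J=-\xP\frac{\pd}{\pd\xP}\Big|_{\beta,t},\qquad
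K=E-J=-\beta\frac{\pd}{\pd\beta}\Big|_{x,t},\qquad
p_T^2=-t(1-\xP)-\xP^2M^2 .
\end{equation}
On the cone (\ref{cdef}) gives $2c\,\pd_c=(2-\xP)J$ and
$-tL=p_T^2J(J-1)-t(2-\xP)J$. We use $\psi_1=-E^{-1}Lh$,
$\omega_-\simeq-\beta t/Q^2$, $\omega_+=1/\beta-\omega_-$ and
$r\simeq1+2\beta^2t/Q^2$. With $h$ taken at the measured $\beta$ and $\xP$, and up to
$O(Q^{-4})$,
\begin{align}
H&=h-\frac{\beta^2t}{Q^2}\Big[1-E+2c\,\pd_c-\frac LE\Big]h\nonumber\\
&=h+\frac{\beta^2}{Q^2}\,\frac1E
\Big[t(E-1)\big(E-(2-\xP)J\big)-p_T^2\,J(J-1)\Big]h . \label{first}
\end{align}
For $h=x^{-N}$ the dependence on $t$ cancels, and (\ref{first}) becomes
$[1+(N-1)x^2M^2/Q^2]h$. This is the known trace subtraction of $(yp_1)^N$.

Let $\hat p$ be the unit vector along $p_1^\T$. Let $\hat h$ be the unit vector along the
component of $p_2$ orthogonal to $q$ and $p_1$, whose length is $p_T$ at leading power,
and let $\hat n$ be the unit normal to $q,p_1,p_2$. The longitudinal and the azimuthal
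structure functions are
\[
W_L=W(\hat p,\hat p),\qquad W^{\cos\Phi}=W(\hat p,\hat h),\qquad
W^{\cos2\Phi}=\tfrac12\big[W(\hat h,\hat h)-W(\hat n,\hat n)\big],
\]
with $\Phi$ the azimuth of the outgoing nucleon relative to the lepton plane. At fixed
$Q^2$ the field $B$ is a function of $1/x$ and $1/\beta$. Up to a multiple of $g^\T$,
$\nabla\nabla B$ is its matrix of second derivatives contracted with $2p_1^\T/Q$ and
$2\Delta^\T/Q$. At leading power $2p_1^\T/Q=\hat p/x$ and
$2\Delta^\T/Q=\hat p/\beta-2p_T\hat h/Q$. Hence, up to relative order $1/Q^2$,
\begin{equation}
W^{\cos\Phi}=\frac{2\beta p_T}{Q}\,\frac KE\,\Sigma,\qquad
W^{\cos2\Phi}=\frac{2\beta^2p_T^2}{Q^2}\,\frac{K(K-1)}{E(E-1)}\,\Sigma . \label{azi}
\end{equation}
The first formula gives the twist--2 part of the fracture function $u^h$ of
\cite{CMT23}.

In lowest order $A=\frac23E(E-1)B$. Then (\ref{W}) and $\Box B=0$ give
$W_L=(4/Q^2)\,\pd_\perp^2B$, with the Laplacian taken in the plane of $\hat h$ and
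$\hat n$. Since $\pd_\perp^2B=\beta^2p_T^2K(K-1)B-4\,\pd B/\pd y^2$, Eq.~(\ref{first})
yields
\begin{equation}
W_L=\frac{4\beta^2}{Q^2}\,\frac1{E^2}\Big[p_T^2K^2+tK+\xP^2M^2J\Big]\Sigma+O(Q^{-4}).
\label{WL}
\end{equation}

For $F_2^D\propto\xP^{1-2\alpha(t)}F(\beta)$, Eq.~(\ref{azi}) becomes
\begin{equation}
\frac{W^{\cos\Phi}}{\Sigma}=\frac{2\beta p_T}{Q}
\bigg[1-2\alpha(t)\,\frac{\beta}{F(\beta)}\int_\beta^1\frac{dz}{z^2}\,F(z)\bigg].
\end{equation}
As an illustration, for $F=\beta(1-\beta)$ and $\alpha=1$ the bracket is
$3+2\ln\beta/(1-\beta)$ and changes sign at $\beta\simeq0.42$. An azimuthal correlation
of order $\beta\sqrt{-t}/Q$ was found earlier in a pomeron model \cite{GS}.

The relative corrections in (\ref{first})--(\ref{WL}) do not vanish for $\xP\to0$, in
contrast to the estimate in \cite{BGR09}. Terms of this kind are required by
kinematics, since the threshold lies at $1/\beta=1-t/Q^2$ for every $\xP$.

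\section{The Antisymmetric Part of the Hadronic Tensor}

From (\ref{data}) and (\ref{sol}) we have $C=\av{(E+1)E^{-1}G}$. With (\ref{grad}) this
gives, to all orders in $1/Q$,
\begin{equation}
\boxed{\;W_{[\mu\nu]}=i\varepsilon_{\mu\nu\alpha\beta}\,\qh^\alpha V^\beta,\qquad
V^\beta=\nabla^\beta C=\av{\ell^\beta\,\frac{(E+1)(E+2)}{E}\,G}.\;} \label{Wasym}
\end{equation}
The datum $G$ is a pseudoscalar, and none can be formed from $p_1,p_2,y$ alone. The
beam--spin asymmetry on an unpolarized nucleon therefore has no twist--2 part at any
order. Since $Sp_1=0$, the general form is
\begin{equation}
G=(Sy)\,G_1(\beta,\xP,t)+(Sp_2)\,G_2(\beta,\xP,t),
\end{equation}
and (\ref{Wasym}) expresses the five double--spin structure functions through $G_1$ and
$G_2$. Together with (\ref{Wsym}) this accounts for all 18 structure functions.

On the cone $C=(Sy)(E+1)^{-1}G_1+(Sp_2)E^{-1}G_2$. Differentiating, we find for the
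component of $V$ orthogonal to $q$ and $p_1$
\begin{equation}
V_\perp=\frac2Q\bigg\{S_\perp\,\frac1{E+1}G_1-\beta p_T\,\hat h
\Big[(Sy)\,\frac{K}{E+1}G_1+(Sp_2)\,\frac KE\,G_2\Big]\bigg\}+O(Q^{-3}).
\end{equation}
The first term has the usual Wandzura--Wilczek form. The second is specific to a
tagged final state. Together they give the twist--2 parts of the three double--spin
twist--3 functions of \cite{CMT23}.

\section{Relations between the Structure Functions}

The results of this section involve only the hadronic tensor at fixed $Q^2$ and $t$.
They are therefore unaffected by scaling violations. The analyticity assumption
(\ref{disc}) is not used. We put
\begin{equation}
\nu_1=\qh p_1=\frac{Q}{2x},\qquad \nu_2=\qh p_2=(1-\xP)\,\nu_1,\qquad
\pd^i=\frac{\pd}{\pd\nu_i},
\end{equation}
and sum over repeated labels $i,j,k=1,2$. One has
\begin{equation}
\nabla_\mu\nu_i=p^\T_{i\mu},\qquad \nabla_\mu p^\T_{i\nu}=\nu_i\,g^\T_{\mu\nu},\qquad
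p_i^\T p_k^\T=p_ip_k+\nu_i\nu_k . \label{nu}
\end{equation}
The tensor decompositions below are unique if $p_1^\T$ and $p_2^\T$ are linearly
independent, i.e.\ for non--zero transverse momentum of the outgoing nucleon.

\subsection{Unpolarized Case}

We use the basis of \cite{BGR06},
\begin{equation}
W_{\{\mu\nu\}}=-g^\T_{\mu\nu}W_1^s+\frac{w^{ij}}{M^2}\,p^\T_{i\mu}p^\T_{j\nu},\qquad
w^{11}=W_2^s,\quad w^{22}=W_3^s,\quad w^{12}=w^{21}=W_4^s .
\end{equation}
Suppose first that $F^\perp=0$, as in lowest order. Then $D=0$. At fixed $Q^2$ the field
$B$ depends only on $\nu_1$ and $\nu_2$, and (\ref{nu}) gives $w^{ij}=M^2\pd^i\pd^jB$.
Consequently
\begin{equation}
R^1\equiv\frac{\pd W_4^s}{\pd\nu_1}-\frac{\pd W_2^s}{\pd\nu_2}=0,\qquad
R^2\equiv\frac{\pd W_3^s}{\pd\nu_1}-\frac{\pd W_4^s}{\pd\nu_2}=0 . \label{R}
\end{equation}
These relations hold for the measurable structure functions and are exact in $M^2$
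and $t$. They can be confirmed on Eq.~(3.1) of \cite{BGR06}. Up to multiples of $g^\T$,
that expression is a superposition of terms $a^\T_\mu a^\T_\nu f(qa)$ with fixed vectors
$a$, and each such term is of the form $\nabla_\mu\nabla_\nu B$.

If $F^\perp\ne0$, one relation survives. The last term of (\ref{W}) is orthogonal to $y$,
and by (\ref{wave}) and the tracelessness of $D$ its divergence vanishes. On a space
of constant curvature $\nabla^\mu\nabla_\mu\nabla_\nu B$ is a gradient. Hence
$\nabla^\mu W_{\{\mu\nu\}}$ is a gradient. From (\ref{nu}),
\begin{equation}
\nabla^\mu W_{\{\mu\nu\}}=-\nabla_\nu W_1^s+\frac{X^j}{M^2}\nabla_\nu\nu_j,\qquad
X^j=(p_ip_k+\nu_i\nu_k)\,\pd^kw^{ij}+4\nu_iw^{ij}.
\end{equation}
So $\pd^1X^2=\pd^2X^1$. Using the symmetry of $w^{ij}$, this condition reads
\begin{equation}
(p_ip_k+\nu_i\nu_k)\,\frac{\pd R^i}{\pd\nu_k}+5\,\nu_iR^i=0 , \label{Rall}
\end{equation}
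with $p_1^2=p_2^2=M^2$ and $p_1p_2=M^2-t/2$. At twist 2, Eq.~(\ref{Rall}) holds to all
orders in $\alpha_s$, $M^2/Q^2$ and $t/Q^2$.

\subsection{Polarized Case}

By parity, the part of the axial vector $V$ in (\ref{Wasym}) which is linear in $S$ has
the general form
\begin{equation}
V=V_0\,S^\T+(S\qh)\,V_1^i\,p_i^\T+(Sp_2)\,V_2^i\,p_i^\T .
\end{equation}
The five coefficients are equivalent to the five measurable double--spin structure
functions. At twist 2, $V=\nabla C$ with
$C=(S\qh)\,C_1(\nu_1,\nu_2)+(Sp_2)\,C_2(\nu_1,\nu_2)$. Thus $V_0=C_1$, $V_1^i=\pd^iC_1$ and
$V_2^i=\pd^iC_2$, and we obtain three relations,
\begin{equation}
V_1^1=\frac{\pd V_0}{\pd\nu_1},\qquad V_1^2=\frac{\pd V_0}{\pd\nu_2},\qquad
\frac{\pd V_2^1}{\pd\nu_2}=\frac{\pd V_2^2}{\pd\nu_1}. \label{Rpol}
\end{equation}
They too hold to all orders in $\alpha_s$, $M^2/Q^2$ and $t/Q^2$. In inclusive scattering
$V_0=(g_1+g_2)/\nu_1$ and $V_1^1=-g_2/\nu_1^2$. The first relation then becomes
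$g_1=-x\,\pd_x(g_1+g_2)$, which is the Wandzura--Wilczek relation \cite{WW}.

\subsection{Inversion}

Finally we recover the Bjorken limit from the tensor at one value of $Q^2$. Fix a real
point $\omega n$ of the cone, where $n$ and $\bar n$ are the vectors $n_+$ and $n_-$
belonging to a direction $m_0$. Consider the real surface
\begin{equation}
{\cal S}:\qquad y^2=-4/Q^2,\qquad 2\omega\,ny=y^2 .
\end{equation}
On ${\cal S}$, Eq.~(\ref{coord}) gives
\begin{equation}
mm_0=1+\frac{2\omega_-(\omega-\omega_+)}{\omega\,(\omega_+-\omega_-)} .
\end{equation}
Since $mm_0\ge1$, the physical part of ${\cal S}$ is the compact set
$1\le\omega_+\le\omega$. For each $\beta$ in this range, $m$ runs over a circle around
$m_0$, with angle $\varphi$, and $\xP$ follows from (\ref{cdef}). We define
\begin{equation}
I[H]=\int_{\cal S}d\Big(\frac1\beta\Big)\,\frac{d\varphi}{2\pi}\;H ,
\end{equation}
with $H$ continued by zero outside the physical part.

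Let $H$ solve the wave equation on ${\cal G}$ and vanish for $\omega_+\le1$. Write
$y=an+\rho\bar n+b$ with $bn=b\bar n=0$, and put $s=t\,b^2/4\ge0$. The
$\varphi$--average $\bar H(a,\rho,s)$ obeys $\pd_a\pd_\rho\bar H+\pd_s(s\,\pd_s\bar H)=0$.
The surface is given by $\rho=|t|/(Q^2\omega)$, $a=\omega-v$ and $s=\rho v$ with $v\ge0$,
and on it $1/\beta=a+\rho$. Hence
\begin{equation}
I=\int_0^\infty dv\,\bar H(\omega-v,\rho,\rho v),\qquad
\frac{\pd^2I}{\pd\omega\,\pd\rho}
=-\int_0^\infty dv\,\frac{d}{dv}\Big[v\,(\pd_s\bar H)(\omega-v,\rho,\rho v)\Big]=0
\end{equation}
for $\rho\omega<1/2$. As $I=0$ for $\omega<1$, the integral does not depend on $\rho$.
Letting $\rho\to0$, we find
\begin{equation}
I[H]=\int_1^\omega da\;H(an). \label{mean}
\end{equation}

On ${\cal S}$ the vector $\ell=Q\omega n-\qh$ is real, with $\ell^2=1$ and $\ell\qh=0$.
We form the three projections
\begin{equation}
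H_0=-\tfrac13W^\mu{}_\mu,\qquad H_1=\ell V,\qquad
H_2=\tfrac12\big(3\ell^\mu\ell^\nu-g^{\T\mu\nu}\big)W_{\mu\nu}.
\end{equation}
With $N=2\omega n-y$, Eq.~(\ref{W}) gives $H_0=A$, $H_1=N^\mu\pd_\mu C$ and
\begin{equation}
H_2=\tfrac32N^\mu N^\nu\pd_\mu\pd_\nu B-\tfrac12E(E-1)B
+\tfrac32Q^2\omega^2\,n^\mu y^\alpha n^\nu y^\beta D_{\mu\alpha\nu\beta}.
\end{equation}
For fixed values of the explicit parameters $\omega$ and $Q$, these expressions solve
the wave equation on all of ${\cal G}$. For the terms in $B$ and $C$ this holds because
they are built from the operators $n\pd$ and $E$. For the term in $D$ it follows from
(\ref{wave}) and tracelessness. On the ray $y=an$ the term in $D$ vanishes, and
$N=(2\omega/a-1)y$. Therefore (\ref{mean}) yields
\begin{equation}
I_l\equiv I[H_l]=\int_1^\omega da\,P_l\Big(\frac{2\omega}{a}-1\Big)f_l(an),\qquad
(f_0,f_1,f_2)=(U,G,\Sigma).
\end{equation}
By (\ref{inv}), $I_l/\omega$ results from $f_l$ by applying the operators
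\[
\frac1{E+1},\qquad \frac2E-\frac1{E+1},\qquad \frac6{E-1}-\frac6E+\frac1{E+1},
\]
respectively, where $E=\omega\,\pd_\omega$. Inverting them, we obtain
\begin{equation}
U=(E+1)\frac{I_0}{\omega},\qquad G=\frac{E(E+1)}{E+2}\,\frac{I_1}{\omega},\qquad
\Sigma=\frac{(E-1)E(E+1)}{(E+2)(E+3)}\,\frac{I_2}{\omega}. \label{nacht}
\end{equation}
The right--hand sides contain only the hadronic tensor at physical points with one
value of $Q^2$ and $t$. The left--hand sides give $F_2^D$, $F_L^D$ and $g_1^D$ at the scale
$Q^2$, free of all target mass and finite $t$ corrections. The Mellin moments of
(\ref{nacht}) are the diffractive counterpart of the Nachtmann moments
\cite{Nachtmann}.

\section{Conclusions}

At twist 2 the target mass and finite $t$ corrections to diffractive scattering
contain no information beyond the diffractive parton densities. The role of the
variable $\zeta$ of \cite{BGR06} is taken over by the measurable dependence on $\xP$.
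The complete tensor is given by (\ref{Wsym}) and (\ref{Wasym}), for Wilson
coefficients of any order, and (\ref{nacht}) removes the corrections from $F_2^D$,
$F_L^D$ and $g_1^D$. The corrected tensor vanishes for $M_X^2\le0$, so the threshold
mismatch known from inclusive $\xi$--scaling does not arise. The measurable structure
functions obey (\ref{Rall}) and (\ref{Rpol}). If linearly polarized gluons can be
neglected, they also obey (\ref{R}).

These results were derived for $Q^2>2|t|$. The closed formulae require analyticity
in $\xP$. Uniqueness, the expansion in $1/Q$, the relations and the inversion do not.
As in \cite{BGR06}, twist 2 is defined by the traceless projection of the operators,
and we have not proved factorization beyond leading power. Quark--gluon correlations
contribute at the same powers of $1/Q$ and need not be small. Since the twist--2 part
is now fixed by the leading--power densities, data with a tagged nucleon can be used
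to isolate them, either by subtracting (\ref{Wsym}) and (\ref{Wasym}) or through
violations of (\ref{Rall}) and (\ref{Rpol}).

\end{document}
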